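\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Exp}{{\rm Exp}}

\def\Nu{{\rm N}}
\def\Tau{{\rm T}}
\def\Eta{{\rm H}}
\def\Kappa{{\rm K}}

\begin{document}

\title{Braces and Lattice Orbits of Crystallographic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lutowski, Szczepa\'nski, and Zamojska-Dzienio asked whether every
crystallographic group is the multiplicative group of a brace, and in
particular whether this is so for the two 4-dimensional Bieberbach groups
that carry no cofinite integral brace.
We show that the first answer is no and the second is yes.
Together with earlier work, this determines the dimensions in which there are exceptions:
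some $n$-dimensional crystallographic group is not the multiplicative
group of a brace if and only if $n\geq 3$, and there is a torsion-free
such group if and only if $n\geq 5$.
The obstruction is that the base of a suitable fibration must have an orbit that is a lattice.
We also characterize the Bieberbach groups that are multiplicative groups of braces,
and we show that a virtually polycyclic multiplicative group of a brace is solvable.
\end{abstract}

\maketitle

\section{Introduction}
We denote the isometry $x\mapsto a+Ax$ of Euclidean $n$-space $E^n$ by $a+A$.
A discrete cocompact group $\Gamma$ of isometries of $E^n$ is called
a {\it crystallographic group} or {\it space group}, and a {\it Bieberbach group}
if it is also torsion-free.
The translations in $\Gamma$ form a normal subgroup $\Tau$,
the set $L=\{a: a+I\in\Tau\}$ is a lattice in $E^n$,
and the linear parts of the elements of $\Gamma$ form a finite group
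$\Pi\cong\Gamma/\Tau$, the {\it point group}.
All lattices are understood to have full rank, and an {\it affine lattice} is a translate of a lattice.

\vspace{.15in}
\noindent{\bf Definition:}
A (left) {\it brace} is a set $B$ with an abelian group structure $(B,+)$
and a group structure $(B,\circ)$ such that
$$a\circ(b+c)=a\circ b+a\circ c-a\quad\hbox{for all}\ a,b,c\in B.$$
A {\it brace group} is a group that is isomorphic to the
{\it multiplicative group} $(B,\circ)$ of a brace.
A brace is {\it cofinite integral} if its {\it additive group} $(B,+)$ is free abelian of finite rank and
the subgroup $\{a: a\circ b=a+b\ \hbox{for all}\ b\}$ has finite index.

\vspace{.15in}

Rump \cite{R1} introduced braces in order to study set-theoretic solutions of the Yang--Baxter equation.
Finite brace groups are solvable by Etingof, Schedler, and Soloviev \cite{E-S-S},
and Bachiller \cite{B} found a finite solvable group that is not a brace group.
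Rump \cite{R2} proved that the multiplicative group of a cofinite integral brace is a space group.
He also proved that all space groups of dimension at most 2,
and all Bieberbach groups of dimension 3, are brace groups,
although five of the 17 wallpaper groups carry no cofinite integral brace.

Lutowski, Szczepa\'nski, and Zamojska-Dzienio \cite{L-S-Z} enumerated the cofinite integral braces
of dimension at most 6 by computer. They found that exactly two 4-dimensional Bieberbach groups carry none.
In \S 8.1 of \cite{L-S-Z}, they ask whether every space group is a brace group,
and in particular whether these two groups are.
Nothing is assumed about the additive group in these questions.

We answer both questions.
We prove that the 3-dimensional space group $P4_332$ is not a brace group,
and that neither is a certain 5-dimensional Bieberbach group with point group $S_4$.
Both groups are solvable, and both remain counterexamples after multiplication by $\Z^k$.
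On the other hand, we construct braces with additive group $\Z^4$
on the two exceptional 4-dimensional Bieberbach groups.
It follows that every $n$-dimensional space group is a brace group if and only if $n\leq 2$,
and that every $n$-dimensional Bieberbach group is a brace group if and only if $n\leq 4$.
The enumeration in \cite{L-S-Z} is used only for the fact that
there are no more than two exceptional Bieberbach groups in dimension 4.

\section{Virtually Polycyclic Brace Groups}

An action of a group $\Gamma$ on an abelian group $M$ is {\it affine} if it has the form
$$\gamma\cdot x=b(\gamma)+\lambda(\gamma)x$$
with $b(\gamma)\in M$ and $\lambda(\gamma)\in{\rm Aut}(M)$.
Then $\lambda$ is a homomorphism, and the action is simply transitive
if and only if $b:\Gamma\to M$ is a bijection.
The first lemma is a standard reformulation of the definition of a brace;
see Ced\'o, Jespers, and Okni\'nski \cite{C-J-O}.

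\begin{lemma}
A group $\Gamma$ is the multiplicative group of a brace with additive group isomorphic to $M$
if and only if $\Gamma$ has a simply transitive affine action on $M$.
\end{lemma}
\begin{proof}
The defining identity of a brace says that $x\mapsto a\circ x-a$ is additive for each $a$.
Hence the action of $(B,\circ)$ on $(B,+)$ by left multiplication is affine.
Conversely, given a simply transitive affine action,
define $b(\gamma)\circ x=\gamma\cdot x$.
Then $(M,+,\circ)$ is a brace and $b:\Gamma\to(M,\circ)$ is an isomorphism.
\end{proof}

We need two results on virtually polycyclic groups.
The first is due to Lennox and Roseblade \cite{L-R} and Zaitsev \cite{Z};
see also \S 4.4 of \cite{A-F-G}.
The second is due to Ribes, Segal, and Zalesskii \cite{R-S-Z}.

\begin{theorem}
Let $G_1$ and $G_2$ be virtually polycyclic subgroups of a group $G$.
\begin{enumerate}
\item If $G$ is virtually solvable and $G=G_1G_2$, then $G$ is virtually polycyclic.
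\item If $G$ is virtually polycyclic, then the closure of $G_1\cap G_2$ in the profinite
completion $\hat G$ is the intersection of the closures of $G_1$ and $G_2$.
\end{enumerate}
\end{theorem}

The factorized group in the next proof is a well-known device
in the theory of radical rings and braces; see Sysak \cite{S}.
The use of Hall subgroups follows the proof for finite groups in \cite{E-S-S}.

\begin{theorem}
Suppose that a virtually polycyclic group $\Gamma$ has a simply transitive affine action
on an abelian group $M$. Then
\begin{enumerate}
\item the group $M$ is finitely generated, and
\item the group $\Gamma$ is solvable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The group $G=M\rtimes_\lambda\Gamma$ is virtually solvable. Its subgroups
$$G_1=\{(b(\gamma),\gamma):\gamma\in\Gamma\}\quad\hbox{and}\quad G_2=\{(0,\gamma):\gamma\in\Gamma\}$$
are isomorphic to $\Gamma$.
We have $G=G_1G_2$, since $b$ is surjective, and $G_1\cap G_2=\{1\}$, since $b$ is injective.
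By Part (1) of Theorem 1, the group $G$ is virtually polycyclic,
and so its subgroup $M$ is finitely generated.

(2) For each integer $m>0$, let $\Gamma_m=b^{-1}(mM)$.
This is the stabilizer of $0$ for the transitive action of $\Gamma$ on the finite group $M/mM$.
Hence $\Gamma_m$ is a subgroup of index $|M/mM|$.
Let $\Nu$ be a solvable normal subgroup of finite index in $\Gamma$.

We claim that $\Gamma_m\subseteq\Nu$ for some $m$.
If not, choose $\gamma_m\in\Gamma_{m!}\setminus\Nu$ for each $m$.
A subsequence of $(0,\gamma_m)$ converges to an element $z$ of $\hat G$,
and $z\neq 1$, because its image in $\Gamma/\Nu$ is nontrivial.
The element $(b(\gamma_m),1)$ is an $m!$-th power, and so it converges to $1$ in $\hat G$.
Hence the same subsequence of $(b(\gamma_m),\gamma_m)$ converges to $z$.
Thus $z$ lies in the closures of both $G_1$ and $G_2$, contrary to Part (2) of Theorem 1.
This proves the claim.

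Fix $m$ with $\Gamma_m\subseteq\Nu$. Let $p$ be a prime, and let $q$ be the largest power of $p$ dividing $m$.
Then $[\Gamma:\Gamma_q]=|M/qM|$ is a power of $p$, and $[\Gamma_q:\Gamma_m]=|qM/mM|$ is prime to $p$.
Therefore the image of $\Gamma_q$ in $\Gamma/\Nu$ has index a power of $p$ and order prime to $p$.
A finite group that has such a subgroup for every prime $p$ is solvable by Hall \cite{H}.
Hence $\Gamma/\Nu$ is solvable, and so is $\Gamma$.
\end{proof}

\begin{corollary}
A space group with a nonsolvable point group is not a brace group.
\end{corollary}

For example, the affine Weyl group $\Z^4\rtimes S_5$ is not a brace group.
Solvable examples require a closer look at the affine action.

\section{Affine Actions of Crystallographic Groups}

Let $\Gamma$ be an $n$-dimensional space group with point group $\Pi$.

\vspace{.15in}
\noindent{\bf Definition:}
A {\it $\Pi$-product} on $E^n$ is a bilinear multiplication $(x,y)\mapsto xy$
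that is commutative, associative, and nilpotent,
and satisfies $(Ax)(Ay)=A(xy)$ for all $A\in\Pi$.
Its {\it exponential} is the polynomial map $\Exp:E^n\to E^n$ given by
$$\Exp(x)=x+x^2/2!+x^3/3!+\cdots.$$

\vspace{.05in}

The map $\Exp$ is a bijection with inverse $x\mapsto x-x^2/2+x^3/3-\cdots$.
If the product is zero, then $\Exp$ is the identity map.
That abelian simply transitive affine groups correspond to commutative rings is well known;
see Caranti, Dalla Volta, and Sala \cite{C-D-S}.
Fried, Goldman, and Hirsch \cite{F-G-H} proved that a nilpotent group acting affinely, freely, properly,
and cocompactly on $\R^n$ is unipotent.
We only have an action on $\Z^r$, and so we give an arithmetic argument instead.

\begin{lemma}
If a finitely generated abelian group $\Tau$ acts affinely on $\Z^r$ with finitely many orbits,
then $\lambda(\tau)$ is unipotent for each $\tau\in\Tau$.
\end{lemma}
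\begin{proof}
Suppose $\lambda(\tau_0)$ has an eigenvalue $\zeta\neq 1$.
As the matrices $\lambda(\tau)$ commute, there are a number field $k$,
a nonzero homomorphism $\ell:\Z^r\to k$, and a character $\chi:\Tau\to k^\times$
such that $\chi(\tau_0)=\zeta$ and $\ell\circ\lambda(\tau)=\chi(\tau)\ell$ for all $\tau$.
The map $\ell$ is equivariant for the action of $\Tau$ on $k$ given by
$z\mapsto \ell(b(\tau))+\chi(\tau)z$.
Now $\tau_0$ has a unique fixed point $c$ in $k$, and $\Tau$ fixes $c$, since $\Tau$ is abelian.
Hence
$$\ell(\tau\cdot y)-c=\chi(\tau)(\ell(y)-c)\quad\hbox{for all}\ \tau\in\Tau\ \hbox{and}\ y\in\Z^r.$$
Therefore the nonzero values of $\ell-c$ on $\Z^r$ lie in a finitely generated subgroup of $k^\times$.

Choose $y\in\Z^r$ with $\ell(y)\neq 0$.
The norm from $k$ to $\Q$ of $j\ell(y)-c$ is a nonconstant polynomial in $j$ with rational coefficients.
After clearing denominators, we obtain a nonconstant integer polynomial
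whose nonzero values on $\Z$ have only finitely many prime divisors in all.
By an elementary theorem of Schur, there is no such polynomial.
\end{proof}

For cofinite integral braces, the next theorem amounts to
the criterion in \S 3 of \cite{L-S-Z}.

\begin{theorem}
Let $\Gamma$ be an $n$-dimensional space group with point group $\Pi$.
\begin{enumerate}
\item If $\Gamma$ is the multiplicative group of a brace, then there are a $\Pi$-product on $E^n$
and a point $p$ of $E^n$ such that $\Exp(\Gamma p)$ is an affine lattice.
If the brace is cofinite integral, then the product can be taken to be zero.
\item If $\Exp(\Gamma p)$ is an affine lattice for some $\Pi$-product and some point $p$
with trivial stabilizer, then $\Gamma$ is the multiplicative group of a brace with additive group $\Z^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma 1 and Theorem 2, the group $\Gamma$ acts affinely and simply transitively
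on a finitely generated abelian group $M$. Let $F$ be the torsion subgroup of $M$.
Then $\Gamma$ acts affinely and transitively on $M/F=\Z^r$ with finite stabilizers.
Hence $\Tau$ acts freely on $\Z^r$ with finitely many orbits.
Extend the action to $\R^r$, and let $\rho(\gamma)$ be the $(r+1)\times(r+1)$ matrix
by which $\gamma$ acts on the column vectors $(y,1)$ with $y\in\R^r$.

By Lemma 2, the matrices $\rho(a+I)$, for $a\in L$, are unipotent. They commute,
and so $X(a)=\log\rho(a+I)$ is an additive function of $a\in L$ with rational entries.
Extend $X$ linearly to $E^n$. The matrices $X(a)$ are nilpotent and commute, and
$$\rho(\gamma)X(a)\rho(\gamma)^{-1}=X(Aa)\eqno(\ast)$$
if $\gamma$ has linear part $A$.
Let $G=\{a+A: a\in E^n,\ A\in\Pi\}$.
Every element of $G$ has the form $(a+I)\gamma$ with $a\in E^n$ and $\gamma\in\Gamma$.
The formula $\rho((a+I)\gamma)=e^{X(a)}\rho(\gamma)$ is unambiguous,
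since $e^{X(a)}=\rho(a+I)$ for $a\in L$.
By $(\ast)$, it defines an affine action of $G$ on $\R^r$, and $(\ast)$ holds for all $\gamma\in G$.

For $y\in\R^r$, define a linear map $P_y:E^n\to\R^r$ by $X(a)(y,1)=(P_ya,0)$.
We claim that $P_y$ is an isomorphism.
Complexifying $a\mapsto e^{X(a)}$ gives an algebraic action of $\C^n$ on $\C^r$.
The orbits of a unipotent algebraic group on an affine variety are Zariski closed
by Rosenlicht \cite{Ro}.
Finitely many orbits cover the Zariski dense set $\Z^r$, and so they cover $\C^r$.
As $\C^r$ is irreducible, there is only one orbit.
Hence $P_y$, the derivative of the orbit map at $y$, is surjective for every $y$.
As $P_0(L)\subset\Q^r$, the kernel of $P_0$ is spanned by vectors of $L$.
If $a\in L$ and $P_0a=0$, then $a+I$ fixes the point $0$ of $\Z^r$, and so $a=0$.
Thus $P_0$ is injective. Therefore $r=n$, and the claim follows.

The finite subgroup $\Pi$ of $G$ fixes a point $o$ of $\R^n$.
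Identify $E^n$ with $\R^n$ by the affine isomorphism $x\mapsto o+P_ox$.
In these coordinates
$$X(a)=\left(\begin{array}{cc} N(a) & a\\ 0 & 0\end{array}\right)$$
with $N(a)$ linear in $a$. Define $ax=N(a)x$.
By $(\ast)$, each $A\in\Pi$ acts as $x\mapsto Ax$, and $(Aa)(Ax)=A(ax)$.
The equation $X(a)X(a')=X(a')X(a)$ says that $aa'=a'a$ and $a(a'x)=a'(ax)$. Hence
$$(aa')x=x(aa')=a(xa')=a(a'x).$$
The product is nilpotent, since the maps $N(a)$ are nilpotent and commute.
Thus we have a $\Pi$-product.

Observe that $\rho(x+I)$ maps $0$ to $\Exp(x)$.
If $\gamma=a+A$, then $\gamma(x+I)=(\gamma x+I)A$ in $G$.
Applying $\rho$ and evaluating at $0$ gives
$$\rho(\gamma)\,\Exp(x)=\Exp(\gamma x).$$
Hence the orbits of $\rho(\Gamma)$ are the sets $\Exp(\Gamma p)$.
One of these orbits is $M/F$, which is an affine lattice in the new coordinates.
If the brace is cofinite integral, then a subgroup of finite index in $\Tau$ acts by translations.
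Then $N$ vanishes on a lattice, and so $N=0$.

(2) For $\gamma=a+A$ in $\Gamma$, the addition formula for the exponential gives
$$\Exp(\gamma x)=\Exp(a)+A\,\Exp(x)+\Exp(a)\big(A\,\Exp(x)\big).$$
Hence $\Exp\circ\gamma\circ\Exp^{-1}$ is an affine map.
Thus $\Gamma$ acts affinely and simply transitively on the affine lattice $\Exp(\Gamma p)$,
and Lemma 1 applies.
\end{proof}

\begin{corollary}
Let $\Gamma$ be an $n$-dimensional Bieberbach group with point group $\Pi$.
The following conditions on $\Gamma$ are equivalent:
\begin{enumerate}
\item It is a brace group.
\item It is the multiplicative group of a brace with additive group $\Z^n$.
\item The exponential of some $\Pi$-product maps some orbit of $\Gamma$ onto an affine lattice.
\end{enumerate}
\end{corollary}

\section{Lattice Orbits in the Base of a Fibration}

Let $\Gamma$ be an $n$-dimensional space group, let $\Phi$ be a normal subgroup of its point group $\Pi$,
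and let $V={\rm Fix}(\Phi)$.
The subspace $V$ is $\Pi$-invariant, and it is spanned by the vectors
$\sum_{A\in\Phi}Aa$ with $a\in L$, all of which lie in $L$.
The kernel of the action of $\Gamma$ on $E^n/V$ is
$$\Nu=\{a+A\in\Gamma: a\in V\ \hbox{and}\ A\ \hbox{fixes}\ V^\perp\ \hbox{pointwise}\}.$$
Thus $\Nu$ is a complete normal subgroup with span $V$ in the sense of Ratcliffe and Tschantz \cite{R-T}.
By their Lemma 1 and Theorem 4, the group $\Gamma/\Nu$ acts on $E^n/V$ as a space group,
and its orbit space is the base of a geometric fibration of $E^n/\Gamma$.
We call this space group the {\it base group} determined by $\Phi$.

\begin{theorem}
Let $\Gamma$ be an $n$-dimensional space group with point group $\Pi$,
let $\Phi$ be a normal subgroup of $\Pi$, and let $V={\rm Fix}(\Phi)$.
Suppose that $\Pi$ acts irreducibly on $V^\perp$.
If $\Gamma$ is a brace group, then the base group determined by $\Phi$
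has an orbit that is an affine lattice in $E^n/V$.
\end{theorem}
\begin{proof}
Choose a $\Pi$-product and a point $p$ as in Part (1) of Theorem 3, and let $W=V^\perp$.
For subspaces $U$ and $U'$ of $E^n$, let $UU'$ be the span of the products of their elements.

If $v\in V$, then multiplication by $v$ commutes with every element of $\Phi$.
Hence it commutes with the average of the elements of $\Phi$,
which is the orthogonal projection onto $V$.
Therefore $VV\subseteq V$ and $VW\subseteq W$.
The subspace $VW$ is $\Pi$-invariant, and $VW\neq W$, since the product is nilpotent.
Hence $VW=\{0\}$, and so $V$ is an ideal.
The square of the nilpotent algebra $E^n/V$ is a proper $\Pi$-invariant subspace of $E^n/V$,
and so it is zero. Thus all products lie in $V$. Consequently
$$V+\Exp(x)=V+x\quad\hbox{for all}\ x\in E^n.$$

It follows that the orbit of $V+p$ under the base group is the image in $E^n/V$
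of the affine lattice $\Exp(\Gamma p)$.
Hence this orbit is a coset of an additive subgroup that spans $E^n/V$.
It is discrete, because the base group is a space group. Therefore it is an affine lattice.
\end{proof}

\section{Counterexamples in Dimensions 3 and 5}

Define four isometries of $E^3$ by
$$\begin{array}{ll}
\alpha(x,y,z)=(x+2,\,2-y,\,-z),\quad & \sigma(x,y,z)=(z,\,x,\,y),\vspace{.05in}\\
\beta(x,y,z)=(-x,\,y+2,\,2-z),\quad & \tau(x,y,z)=(1-y,\,1-x,\,1-z).
\end{array}$$
Let $\Tau$ be the group of translations by $4\Z^3$, and let
$$\Eta=\langle\Tau,\alpha,\beta\rangle,\quad \Sigma=\langle\sigma,\tau\rangle,
\quad \Delta=\langle\Eta,\Sigma\rangle.$$
We have $\alpha\beta(x,y,z)=(2-x,\,-y,\,z-2)$, and the squares of $\alpha$, $\beta$, and $\alpha\beta$ lie in $\Tau$.
Hence $\Eta/\Tau$ is a four-group.
Each element of $\Eta\setminus\Tau$ shifts one of the coordinates by an integer congruent to $2$ modulo $4$.
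Hence $\Eta$ is torsion-free. It is the Hantzsche--Wendt group.

As $\sigma^3=\tau^2=I$ and $\tau\sigma\tau=\sigma^{-1}$, we have $\Sigma\cong S_3$.
Modulo $\Tau$, we have
$$\sigma\alpha\sigma^{-1}\equiv\beta,\quad \sigma\beta\sigma^{-1}\equiv\alpha\beta,\quad
\tau\alpha\tau\equiv\beta,\quad \tau\beta\tau\equiv\alpha.$$
Therefore $\Delta=\Eta\rtimes\Sigma$ and $[\Delta:\Tau]=24$.
The linear parts of the elements of $\Delta$ are the 24 rotations of a cube.
Thus $\Delta$ is a space group with translation group $\Tau$ whose point group is isomorphic to $S_4$
and acts irreducibly on $E^3$.
In the international notation, $\Delta$ is $P4_332$ (IT number 212).

\begin{lemma}
No orbit of $\Delta$ in $E^3$ is an affine lattice.
\end{lemma}
\begin{proof}
Suppose $\Delta p=p+\Lambda$ with $\Lambda$ a lattice.
Then $\Lambda$ contains $4\Z^3$ and is invariant under the point group of $\Delta$.
The group $\Delta/\Tau$ permutes the $\Tau$-orbits in $\Delta p$ transitively,
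and so $[\Lambda:4\Z^3]$ divides $24$.

We have $\alpha\tau(x,y,z)=(3-y,\,1+x,\,z-1)$.
Hence the vector $v=\alpha\tau p-p$ of $\Lambda$ has third coordinate $-1$.
Then $\Lambda$ contains
$$v+{\rm diag}(-1,-1,1)v=(0,0,-2).$$
Applying $\sigma$, we see that $2\Z^3\subseteq\Lambda$.
The order of $v$ in $\Lambda/2\Z^3$ is even, since the third coordinate of $v$ is $-1$.
Therefore $[\Lambda:4\Z^3]=8[\Lambda:2\Z^3]$ is divisible by $16$, which is a contradiction.
\end{proof}

Let $\Kappa$ be the Klein bottle group, generated by the isometries
$$s(u,v)=(u+1,\,v)\quad\hbox{and}\quad t(u,v)=(-u,\,v+1)$$
of $E^2$. It has the single defining relation $tst^{-1}=s^{-1}$,
and so there is a homomorphism $\theta:\Kappa\to\Sigma$ with $\theta(s)=\sigma$ and $\theta(t)=\tau$.
Define
$$\Omega=\{(\eta\,\theta(\kappa),\kappa):\eta\in\Eta\ \hbox{and}\ \kappa\in\Kappa\}.$$
Then $\Omega$ is a subgroup of index 6 in $\Delta\times\Kappa$, and so it is a 5-dimensional space group.
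It is torsion-free, since it is an extension of $\Eta$ by $\Kappa$.
As $\theta$ is surjective, $\Omega$ projects onto $\Delta$.
The linear part of $\kappa$ is determined by the sign of the permutation $\theta(\kappa)$,
and so the point group of $\Omega$ is isomorphic to $S_4$.

\begin{theorem}
For each $k\geq 0$, neither the $(3+k)$-dimensional space group $\Delta\times\Z^k$
nor the $(5+k)$-dimensional Bieberbach group $\Omega\times\Z^k$ is a brace group.
\end{theorem}
\begin{proof}
Let $\Gamma$ be either group, acting on $E^n=E^3\times E^{n-3}$.
The group $\Eta$, acting on the first factor only, is a normal subgroup of $\Gamma$.
Let $\Phi$ be its group of linear parts.
Then $\Phi$ is normal in the point group $\Pi$ of $\Gamma$, and
${\rm Fix}(\Phi)=\{0\}\times E^{n-3}$.
The group $\Pi$ acts irreducibly on $E^3\times\{0\}$,
and the base group determined by $\Phi$ is $\Delta$.
Hence $\Gamma$ is not a brace group by Theorem 4 and Lemma 3.
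\end{proof}

\section{4-Dimensional Bieberbach Groups}

We now describe two 4-dimensional Bieberbach groups.
For each group, we show that no orbit is an affine lattice,
and that the exponential of a nonzero $\Pi$-product maps an orbit onto a lattice.
Let $(x,y,z,u)$ be the coordinates of $E^4$, and let $e_1,\ldots,e_4$ be the standard basis.
As in Lemma 3, if an orbit $\Gamma p$ is an affine lattice $p+\Lambda$,
then $\Lambda=\{\gamma p-p:\gamma\in\Gamma\}$ and $\Lambda$ is invariant under the point group.

(1) Let $\Gamma_1=\langle\mu,\nu\rangle$ where
$$\mu(x,y,z,u)=(x+1,\,1-y,\,z+1,\,u),\quad \nu(x,y,z,u)=(-x,\,-y,\,z,\,u+1).$$
The linear parts generate a four-group $\Pi$.
Hence the group of translations of $\Gamma_1$ is the normal closure of $\mu^2$, $\nu^2$, and $(\mu\nu)^2$.
These are the translations by $(2,0,2,0)$, $(0,0,0,2)$, and $(0,2,2,2)$. Therefore
$$L=\{(x,y,z,u)\in 2\Z^4: z\equiv x+y\ ({\rm mod}\ 4)\},$$
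and $\Gamma_1$ is a space group.
Each element that is not a translation shifts $z$ or $u$ by an odd integer,
and so $\Gamma_1$ is torsion-free.

Suppose $\Gamma_1p=p+\Lambda$ with $\Lambda$ a lattice.
The vector $\mu p-p$ has the form $(\ast,\ast,1,0)$.
Adding its image under the linear part of $\nu$, we find that $(0,0,2,0)\in\Lambda$.
Only translations shift both $z$ and $u$ by even integers, and so $(0,0,2,0)\in L$, which is false.
Thus no orbit of $\Gamma_1$ is an affine lattice.

The orbit of $0$ is the union of the cosets of $L$ through
$0$, $(0,0,0,1)$, $(1,1,1,0)$, and $(1,1,1,1)$. Hence
$$\Gamma_10=\{(x,y,z,u)\in\Z^4: x\equiv y\ ({\rm mod}\ 2),\ \ z+x^2\equiv x+y\ ({\rm mod}\ 4)\}.$$
Define a $\Pi$-product by $e_1e_1=2e_3$, with all other products of basis vectors zero.
Then $\Exp(x,y,z,u)=(x,y,z+x^2,u)$, and so
$$\Exp(\Gamma_10)=\{(x,y,z,u)\in\Z^4: x\equiv y\ ({\rm mod}\ 2),\ \ z\equiv x+y\ ({\rm mod}\ 4)\},$$
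which is a lattice.

(2) Let $\Gamma_2=\langle\phi,\psi\rangle$ where
$$\phi(x,y,z,u)=(y,\,-x,\,-z-2,\,u+1),\quad \psi(x,y,z,u)=(-x,\,1-y,\,-z-1,\,u+2).$$
The linear parts generate a group $\Pi\cong\Z/4\times\Z/2$. We have
\begin{eqnarray*}
\psi\phi(x,y,z,u) & = & (-y,\,x+1,\,z+1,\,u+3),\\
\phi\psi(x,y,z,u) & = & (1-y,\,x,\,z-1,\,u+3),\\
\phi^2\psi(x,y,z,u) & = & (x,\,y-1,\,-z-1,\,u+4).
\end{eqnarray*}
The group $\Tau$ of translations of $\Gamma_2$ is the normal closure of $\phi^4$, $\psi^2$,
and $\psi\phi\psi^{-1}\phi^{-1}$.
The first two are the translation by $4e_4$, and the third is the translation by $(-1,1,2,0)$.
Hence $L$ is generated by $4e_4$ and the eight vectors $(\pm1,\pm1,\pm2,0)$, that is,
$$L=\{(x,y,2z,4u): x,y,z,u\in\Z\ \hbox{and}\ x\equiv y\equiv z\ ({\rm mod}\ 2)\}.$$
Thus $\Gamma_2$ is a space group.
The elements that shift $u$ by a multiple of $4$ are those of $\Tau$ and $\Tau\phi^2\psi$.
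An element of $\Tau\phi^2\psi$ shifts $x+y$ by an odd integer.
Hence $\Gamma_2$ is torsion-free.

Suppose $\Gamma_2p=p+\Lambda$ with $\Lambda$ a lattice.
Adding $\phi p-p=(\ast,\ast,\ast,1)$ to its image under the linear part of $\psi$,
we find that $(0,0,0,2)\in\Lambda$.
Adding $\psi\phi p-p=(\ast,\ast,1,3)$ to its image under the linear part of $\phi^2$,
we find that $(0,0,2,6)\in\Lambda$.
Hence $(0,0,2,0)=\gamma p-p$ for some $\gamma\in\Gamma_2$.
Now $\gamma$ does not shift $u$, and it does not change the value of $x+y$ at $p$, and so $\gamma\in\Tau$.
But $(0,0,2,0)\notin L$. Thus no orbit of $\Gamma_2$ is an affine lattice.

Consider the set
$$S=\{(x,y,z,u)\in\Z^4: x+y+z\equiv 0\ \ \hbox{and}\ \ u\equiv x+z(z+1)/2\ \ ({\rm mod}\ 2)\}.$$
The set $S$ is invariant under translation by the generators of $L$,
since replacing $z$ by $z\pm 2$ changes the parity of $z(z+1)/2$.
It has density $1/4$ in $\Z^4$, and $L$ has index $32$ in $\Z^4$.
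Hence $S$ consists of eight cosets of $L$.
For $i=0,1,2,3$, the points $\phi^i0$ and $\psi\phi^i0$ are
$$\begin{array}{llll}
(0,0,0,0),\ & (0,0,-2,1),\ & (0,0,0,2),\ & (0,0,-2,3),\vspace{.03in}\\
(0,1,-1,2),\ & (0,1,1,3),\ & (0,1,-1,4),\ & (0,1,1,5).
\end{array}$$
They lie in $S$, and they are distinct modulo $L$, since $\Gamma_2$ acts freely.
Therefore $\Gamma_20=S$.
Define a $\Pi$-product by $e_3e_3=-e_4$, with all other products of basis vectors zero.
Then $\Exp(x,y,z,u)=(x,y,z,u-z^2/2)$, and so
$$\Exp(\Gamma_20)=\{(x,y,z,u)\in\Z^3\times\R: x+y+z\in2\Z\ \ \hbox{and}\ \ u-x-z/2\in 2\Z\},$$
which is a lattice.

\begin{theorem}
The two 4-dimensional Bieberbach groups that carry no cofinite integral brace are $\Gamma_1$ and $\Gamma_2$.
Each of them is the multiplicative group of a brace with additive group $\Z^4$.
\end{theorem}
\begin{proof}
No orbit of $\Gamma_1$ or $\Gamma_2$ is an affine lattice,
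and so neither group carries a cofinite integral brace by Part (1) of Theorem 3.
The groups are not isomorphic, since their point groups have different orders.
Hence they are the two groups found in \S 7 of \cite{L-S-Z}.
The second statement follows from Part (2) of Theorem 3,
since $\Exp(\Gamma_10)$ and $\Exp(\Gamma_20)$ are lattices.
\end{proof}

\begin{theorem}
Let $n$ be a positive integer.
\begin{enumerate}
\item Every $n$-dimensional space group is a brace group if and only if $n\leq 2$.
\item Every $n$-dimensional Bieberbach group is a brace group if and only if $n\leq 4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions on $n$ are necessary by Theorem 5.
Space groups of dimension at most 2 and Bieberbach groups of dimension 3 are brace groups
by Rump \cite{R2}; see also \S 1 of \cite{L-S-Z}.
A 4-dimensional Bieberbach group either carries a cofinite integral brace
or is a brace group by Theorem 6.
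\end{proof}

\end{document}
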